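# The monotonicity method for time-harmonic elasticity without sign conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a linearized monotonicity test, at one frequency and on an arbitrary boundary patch, characterizes the outer shape of an inhomogeneity in a homogeneous isotropic elastic body. No sign condition is needed. The first Lamé parameter and the density may be arbitrary bounded measurable functions, and the shear modulus may be any piecewise $C^{1,1}$ function, subject only to the usual positivity. The theorem also covers all coefficients allowed in the main theorem of Eberle-Blick and Pohjola.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with connected boundary. Let $\Gamma_D,\Gamma\subset\partial\Omega$ be relatively open, with $\Gamma\ne\emptyset$ and $\Gamma\cap\overline{\Gamma_D}=\emptyset$. Fix $\omega>0$.

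Let $\lambda,\mu,\rho\in L^\infty(\Omega)$ be real, with $\mu$, $3\lambda+2\mu$ and $\rho$ bounded below by a positive constant. Let $\lambda_0,\mu_0,\rho_0$ be constants with the same properties. We assume that the essential support $\Sigma$ of $(\lambda-\lambda_0,\mu-\mu_0,\rho-\rho_0)$ is compact in $\Omega$. The *outer shape* $S=\operatorname{osupp}\Sigma$ is the complement in $\Omega$ of the component of $\Omega\setminus\Sigma$ adjacent to $\partial\Omega$.

With $\hat\nabla$ the symmetric gradient, put
$$Lu=\operatorname{div}\big(2\mu\hat\nabla u+\lambda(\operatorname{div}u)I\big)+\omega^2\rho u,$$
$$\mathfrak a(u,v)=\int_\Omega2\mu\,\hat\nabla u:\hat\nabla v+\lambda\operatorname{div}u\operatorname{div}v-\omega^2\rho\,u\cdot v .$$
Define $L_0$ and $\mathfrak a_0$ likewise. We assume that $\omega$ is not a resonance of either medium: both forms are nondegenerate on $\mathcal V=\{v\in H^1(\Omega)^3:v|_{\Gamma_D}=0\}$. By Korn's inequality and the Fredholm alternative, both then define isomorphisms $\mathcal V\to\mathcal V'$.

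For $g\in L^2(\Gamma)^3$, let $\Lambda g=u|_\Gamma$, where $u\in\mathcal V$ satisfies $\mathfrak a(u,v)=\int_\Gamma g\cdot v$ for all $v\in\mathcal V$. Let $u_g$ and $\Lambda_0$ be the corresponding solution and map for the background. For compact $F\subset\Omega$, define a seminorm and a self-adjoint operator by
$$\|u\|_F^2=\int_F|\hat\nabla u|^2+|u|^2,\qquad \langle N_Fg,g\rangle=\|u_g\|_F^2 .$$
Thus $N_F$ is the Fréchet derivative of the Neumann-to-Dirichlet map at the background, in the direction $(0,-\frac12\chi_F,\omega^{-2}\chi_F)$. The test is
$$-\alpha N_F\le\Lambda-\Lambda_0\le\alpha N_F\quad\text{for some }\alpha\ge0.\tag{T}$$

### Previous results

Eberle-Blick and Pohjola [1, Theorems 6.4 and 6.5] recover $S$ by monotonicity tests when $\lambda$ and $\mu$ jump upwards and $\rho$ jumps downwards. They ask whether the case in which all three parameters increase can be handled. The method was linearized in [2] and carried over to scattering in [3].

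In the static case, Eberle-Blick, Garde and Hyvönen [4] allow both positive and negative inclusions, with $(\lambda-\lambda_0)(\mu-\mu_0)\ge0$. Garde, Hyvönen and Pohjola [5] recover the outer shape of $\operatorname{supp}(\mu-\mu_0)$ for arbitrary $\lambda$. Both papers require local definiteness of $\mu-\mu_0$ near the unknown boundary. Definiteness conditions are also imposed in the scalar theory [6].

Results without sign conditions use other methods and much more regularity. Foschiatti, Morassi, Rosset and Sincich [7] prove stability from local time-harmonic data for a $C^{1,\alpha}$ inclusion with constant coefficients. Full boundary data determine smooth Lamé parameters in the static case [8]. At a fixed frequency they determine $\lambda,\mu\in C^{16}$ and $\rho\in C^{15}$ [9].

### New results

**Hypothesis (H).** Every point of $\partial S$ is the centre of a ball $B$ in which at least one of the following holds.

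* **(H1)** $B$ is covered by the closures of finitely many disjoint Lipschitz domains. On each of them, either $\mu$ is the restriction of a $C^{1,1}(\mathbb R^3)$ function, or one of $\pm(\mu-\mu_0)$ has a positive lower bound.
* **(H2)** The functions $\mu-\mu_0$ and $\rho_0-\rho$ are both nonnegative or both nonpositive.

**Theorem 1.** *Assume (H), and let $F\subset\Omega$ be compact with $\Omega\setminus F$ connected. Then $S\subset F$ if and only if (T) holds.*

So $S$ is the smallest such set that passes the test. In particular, $\Lambda$ determines $S$ among media satisfying (H), and $\Lambda=\Lambda_0$ forces the medium to be homogeneous.

Alternative (H2) contains the class of [1, Theorems 6.4 and 6.5], without its jump conditions or any condition on $\lambda$. The main novelty is (H1), which **assumes nothing about $\lambda$ and $\rho$**, and for piecewise $C^{1,1}$ shear moduli assumes no sign at all. The three perturbations may compete, vanish to infinite order at $\partial S$, and change sign in every neighbourhood of every point of $\partial S$. If $\mu\in C^{1,1}$, no regularity of $S$ is needed. The case in which all three parameters jump upwards, with Lipschitz inclusions for $\mu$, is included. This answers the question in [1] for such inclusions.

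Unlike the tests in [1, 2], (T) is an outer test and involves no exceptional finite-dimensional subspace. The value of $\alpha$ needed depends on the contrast and on the norm of the solution operator of $\mathfrak a$. We make no claim about stability. We do not know whether (H) can be dropped; for scalar conductivities, uniqueness fails at $L^\infty$ regularity [10].

Theorem 1 follows from a local result that does not use (H).

**Theorem 2.** *Suppose (T) holds for a compact $F\subset\Omega$. Let $G$ be the component of $\Omega\setminus(\Sigma\cup F)$ adjacent to $\partial\Omega$. Let $x_0\in(\Omega\cap\partial G)\setminus F$ lie on the boundary of an open ball contained in $G$. Then each of the following is impossible:*

* *(a) $\mu$ is $C^{1,1}$ near $x_0$;*
* *(b) $\mu-\mu_0$ does not change sign near $x_0$, and $\limsup_{\ell\to0}\ell^{-5}\int_{B(x_0,\ell)}|\mu-\mu_0|=\infty$;*
* *(c) $\mu-\mu_0$ and $\rho_0-\rho$ are both nonnegative or both nonpositive near $x_0$.*

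### Method and credit

The main case is (a). From (T) we construct an operator that turns background solutions into solutions of $L$ near $x_0$ (§4). We show that it is almost local (§5). On two families of spherical waves, parametrized by a holomorphic function, it is then a differential operator (§6). This forces the coefficients to equal the background near $x_0$ (§7).

The idea of transferring local solutions by continuing a mixed kernel to small spheres appears in the recent solution of the smooth scalar Calderón problem with local data [11]; see also [12]. Those works start from equal data, whereas we have only an inequality, and a system with rough coefficients. We use none of their results.

The outer test goes back to Harrach and Ullrich [13]. We also use the duality argument for quantitative Runge approximation of Rüland and Salo [14], a first-order reduction in the spirit of Eller [15], and logarithmic Carleman weights as in [16]. Cases (b) and (c) use divergence-free probing fields, an idea from [2, 5].

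**Conventions.** Functions may be complex valued, and the dot product is bilinear. A *background solution* is a solution of $L_0u=0$; such solutions are real analytic. We write $B_r=B(0,r)$ and $\langle m\rangle=1+|m|$. Unlabelled norms of functions are $L^2$ norms.

## 2. First consequences of the test

Put $\tilde{\mathfrak a}=\mathfrak a-\mathfrak a_0$, which is an integral over $\Sigma$. For a background solution $u$ near $\Sigma$, define the scattered field $Ru\in\mathcal V$ by $\mathfrak a(Ru,\cdot)=-\tilde{\mathfrak a}(u,\cdot)$. Set $Q(u,v)=\tilde{\mathfrak a}(u+Ru,v)$. Then
$$\|Ru\|_{H^1}\le C\|u\|_\Sigma,\qquad |Q(u,v)|\le C\|u\|_\Sigma\|v\|_\Sigma,\tag{1}$$
$$\mathfrak a_0(Ru,v)=-Q(u,v)\qquad(v\in\mathcal V).\tag{2}$$
Since $u_g+Ru_g$ is the perturbed solution with load $g$, (2) gives
$$\int_\Gamma g'\cdot(\Lambda-\Lambda_0)g=-Q(u_g,u_{g'}).\tag{3}$$

**Proof of Theorem 1 from Theorem 2.** If $S\subset F$, then (1) and (3) give (T).

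Conversely, assume (T) and put $\Xi=(\Omega\cap\partial G)\setminus F$. If $\Xi$ is empty, connectedness gives $G=\Omega\setminus F$, and so $S\subset F$.

Suppose instead that $x\in\Xi$. Then $x\in\Sigma\cap\partial S$. Points to which Theorem 2 applies are dense in $\Xi$: take the nearest point of $\Omega\setminus G$ to a nearby point of $G$. Choose a ball $B\subset\Omega\setminus F$ about $x$ as in (H). Alternative (H2) is excluded by (c), so (H1) holds.

The set $\Xi\cap B$ meets none of the open pieces. For a $C^{1,1}$ piece this follows from (a), and for the other pieces from $\mu=\mu_0$ in $G$. Hence $\Xi\cap B$ has volume zero. Since $\Sigma\cap B$ has positive volume, $B\setminus\overline G$ is nonempty. Thus $\Xi\cap B$ separates $B$, and so it has positive two-dimensional Hausdorff measure.

A Lipschitz domain has density $1/2$ at almost every boundary point. Therefore some $x_1\in\Xi\cap B$ lies on the boundary of at most two pieces. Near $x_1$ there are then exactly two pieces, the two sides of a Lipschitz graph. Each side lies in $G$ or is disjoint from $G$. Since $x_1\in\partial G\cap\Sigma$, exactly one side lies in $G$. Call the other $D$. Locally, $\Xi=\partial D$ and $\mu-\mu_0=\psi\chi_D$.

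If $\pm\psi$ has a positive lower bound, then (b) holds, the integral being at least $c\ell^3$. Otherwise $\psi\in C^{1,1}$, and on this part of $\partial D$ there are three possibilities.

* If $\psi\neq0$ somewhere, (b) holds nearby in the same way.
* If $\psi\equiv0$ but $\nabla\psi\ne0$ somewhere, then nearby $D$ is one side of $\{\psi=0\}$. So (b) holds, the integral being at least $c\ell^4$.
* If $\psi\equiv0$ and $\nabla\psi\equiv0$, then $\psi\chi_D$ is locally $C^{1,1}$, and (a) holds.

Each possibility contradicts Theorem 2. ∎

From now on we assume the hypotheses of Theorem 2. Put $K=\Omega\setminus G$. This set is compact, contains $\Sigma\cup F$, and has connected complement in $\mathbb R^3$. Choose coordinates in which $x_0=0$ and the given ball is
$$B_*=B(-r_*e_3,r_*)\subset G.$$
Note that $0\in\Sigma$. Let $\mathcal Gf\in\mathcal V$ be defined by $\mathfrak a_0(\mathcal Gf,v)=\int f\cdot v$.

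**Lemma 3.** *For background solutions $u,u'$ near $K$,*
$$|Q(u,u')|\le C\|u\|_F\|u'\|_F.\tag{4}$$
*Moreover, there is $Hu\in\mathcal V$ with $L_0Hu=0$ in $\Omega\setminus F$, $Hu=Ru$ in $G$, and $\|Hu\|_{H^1}\le C\|u\|_F$.*

*Proof.* For the solutions $u_g$, (4) follows from (T), (3) and polarization. By (1), it suffices to show that they approximate every $u$ in $\|\cdot\|_K$.

Let $\Theta$ be a $\|\cdot\|_K$-bounded functional on $\mathcal V$ annihilating all $u_g$. Solve $\mathfrak a_0(z,\cdot)=\Theta$. Then $L_0z=0$ in $G$, and $z$ has zero displacement and traction on $\Gamma$. Extension by zero and analyticity give $z=0$ in $G$. If $\chi$ is a cutoff equal to $1$ near $K$, with support close to $K$, then $\Theta(\chi u)=-\int z\cdot L_0(\chi u)=0$. The Hahn–Banach theorem gives the approximation.

For $f\in C_c^\infty(G)^3$, (2) and (4) give $|\int f\cdot Ru|\le C\|u\|_F\|\mathcal Gf\|_F$. Extend $\mathcal Gf\mapsto\int f\cdot Ru$ to a functional $\Theta$ on $\mathcal V$ with the same bound, and solve $\mathfrak a_0(Hu,\cdot)=\Theta$. Then $\int f\cdot Hu=\Theta(\mathcal Gf)=\int f\cdot Ru$, and $Hu$ has all the stated properties. ∎

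## 3. A first-order system and Carleman estimates

Identify $\mathbb C\oplus\mathbb C^3$ with the complex quaternions, so that vectors multiply by $xy=-x\cdot y+x\times y$. The elliptic operator $\mathcal D=\sum e_j\partial_j$ acts on a scalar $s$ plus a vector $v$ by
$$\mathcal D(s+v)=-\operatorname{div}v+\nabla s+\operatorname{curl}v.$$
On pairs of quaternions, $\mathcal D$ and left multiplication act componentwise.

**Lemma 4.** *Let $\tau\in\mathbb Z$, and let $\Psi\in H^1$ have compact support not containing $b$. Then*
$$\big\||x-b|^{-\tau}\Psi\big\|\le2\big\||x-b|^{1-\tau}\mathcal D\Psi\big\|.\tag{5}$$
*If the support also avoids $b'\ne b$, and $\sigma=|x-b|/|x-b'|$, then*
$$\big\|\sigma^{-\tau}|x-b'|^{-1}\Psi\big\|\le\frac2{|b-b'|}\big\|\sigma^{-\tau}|x-b|\,\mathcal D\Psi\big\|.\tag{6}$$

*Proof.* Take $b=0$. We have $x\mathcal D=-r\partial_r+\mathcal J$, where $\mathcal J=\sum e_j(x\times\nabla)_j$. The operator $\mathcal J$ is symmetric on $L^2(\mathbb S^2)$ and preserves the spherical harmonics of each degree. If $\mathcal JY=mY$, then $\mathcal D(r^mY)=0$. So $r^mY$ is harmonic, and $m\in\mathbb Z$.

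Write $\Psi=r^{\tau-3/2}\widetilde\Psi$ and $t=\log r$. Then (5) becomes
$$\|\widetilde\Psi\|\le2\|(\partial_t+\tau-\tfrac32-\mathcal J)\widetilde\Psi\|\quad\text{on }\mathbb R\times\mathbb S^2.$$
This follows by Fourier transformation in $t$.

For (6), take $b'=0$, put $x=y/|y|^2$, and set $\Psi^*(y)=|y|^{-3}y\Psi(x)$. Using $\mathcal D(|y|^{-3}y)=0$ and $e_jy+ye_j=-2y_j$, one finds $\mathcal D\Psi^*(y)=-|y|^{-5}y(\mathcal D\Psi)(x)$. Apply (5) to $\Psi^*$ with pole $b^*=b/|b|^2$. Since $|y-b^*|=\sigma(x)/|b|$ and $dy=|x|^{-6}dx$, we obtain (6). ∎

**In the rest of §3 and in §§4–7 we assume (a).** Choose $d<\min(1,r_*)$ such that $\overline{B_d}\subset\Omega\setminus F$ and $\mu\in C^{1,1}(\overline{B_d})$. For $u\in H^1_{\rm loc}$ define
$$p=(\lambda+2\mu)\operatorname{div}u+2\nabla\mu\cdot u,\qquad q=\mu\operatorname{curl}u,\qquad U(u)=(u,\ p-q).$$
The identity $\partial_j(\mu\partial_iu_j)=\partial_i\operatorname{div}(\mu u)-\partial_j(u_j\partial_i\mu)$ shows that $Lu=0$ is equivalent to
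$$\nabla p-\operatorname{curl}q=2(\nabla^2\mu)u+2(\operatorname{div}u)\nabla\mu-\omega^2\rho u.\tag{7}$$
We also have
$$\operatorname{div}u=\frac{p-2\nabla\mu\cdot u}{\lambda+2\mu},\qquad\operatorname{curl}u=\frac q\mu,\qquad\operatorname{div}q=\frac{\nabla\mu\cdot q}{\mu}.$$
Together these equations say that solutions satisfy
$$\mathcal DU(u)=VU(u),$$
where the bounded matrix $V$ is built pointwise from $\lambda,\rho,\mu,\nabla\mu,\nabla^2\mu$. In particular, $U(u)\in H^1_{\rm loc}$. Let $U_0,V_0$ be the background versions. They agree with $U,V$ outside $\Sigma$. Shrink $d$ so that $8d\|V\|_\infty\le1$. The term containing $V$ can then be absorbed in (5).

Suppose $Lv=0$ in $B(b,r_3)\subset B_d$, and $0<r_1<r_2<r_3/4$. Apply (5) to $\chi U(v)$, where $\chi=1$ for $r_1/2\le|x-b|\le r_3/2$ and $\chi$ is supported in $r_1/4\le|x-b|\le3r_3/4$. With Caccioppoli's inequality this gives, uniformly in $\tau\in\mathbb N$,
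$$\|v\|_{H^1(B(b,r_2))}\le C\Big(\frac{8r_2}{r_1}\Big)^\tau\|v\|_{L^2(B(b,r_1))}+C\Big(\frac{4r_2}{r_3}\Big)^\tau\|v\|_{L^2(B(b,r_3))}.\tag{8}$$

Optimizing in $\tau$ and using chains of balls gives the usual propagation of smallness. Let $A\subset B_d$ be open and connected, let $A_0\subset A$ be open and nonempty, and let $A'\Subset A$. There are $C$ and $\theta\in(0,1)$ such that solutions of $L$, or of $L_0$, in $A$ satisfy
$$\|v\|_{H^1(A')}\le C\|v\|_{L^2(A_0)}^\theta\|v\|_{L^2(A)}^{1-\theta}.\tag{9}$$

## 4. The transfer operator

Expressions such as $(L-L_0)u$ are understood to be zero outside $\Sigma$.

**Proposition 5.** *There are $d_1\in(0,d)$ and a linear map $E$ from background solutions near $K$ to $H^1(B_{d_1})^3$ such that*
$$L(Eu)=-(L-L_0)u,\qquad Eu=0\text{ on }B_*\cap B_{d_1},\qquad\|Eu\|_{H^1}\le C\|u\|_K.$$

*Proof.* We first prove a claim: there is $d_1$ such that, for every background solution $h$ in $B_d$ with $\|h\|=1$, some $v$ satisfies
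$$Lv=0\text{ in }B_{d_1},\qquad v=h\text{ on }B_*\cap B_{d_1},\qquad\|v\|_{H^1}\le C.$$

Let $A=B_d\setminus\overline{B_{d/2}}$, and choose a ball $A_0\Subset A\cap B_*$. Let $\chi\in C_c^\infty(B_d)$ equal $1$ near $\overline{B_{d/2}}$. On $\mathcal V$ use the seminorm $[v]=\|v\|_F+\|v\|_{L^2(B_{d/2})}$.

Given a functional with $|\Theta(v)|\le[v]$, solve $\mathfrak a_0(z,\cdot)=\Theta$. Then $\|z\|_{H^1}\le C$ and $L_0z=0$ in $A$. The function $L_0(\chi h)$ is supported in a fixed compact subset of $A$, and is uniformly bounded by interior estimates. By (9) and Young's inequality, with $s=(1-\theta)/\theta$,
$$|\Theta(\chi h)|=\Big|\int z\cdot L_0(\chi h)\Big|\le\varepsilon+C\varepsilon^{-s}\|z\|_{L^2(A_0)}\qquad(\varepsilon>0).$$
Also $\Theta(\mathcal Gf)=\int f\cdot z$. By the separation theorem, $\chi h$ is within $[\cdot]$-distance $\varepsilon$ of the convex set $\{\mathcal Gf:f\in L^2(A_0)^3,\ \|f\|\le C\varepsilon^{-s}\}$.

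Take $\varepsilon_j=48^{-j}$, and choose $f_j\in L^2(A_0)^3$ with $[\mathcal Gf_j-\chi h]\le2\varepsilon_j$ and $\|f_j\|\le C\varepsilon_j^{-s}$. The functions $v_j=\mathcal Gf_j+R\mathcal Gf_j$ solve $Lv_j=0$ in $B_{d/2}$. Since $\|\mathcal Gf_j\|_F\le2\varepsilon_j$, Lemma 3 and (1) give
$$\|v_j-h\|_{L^2(B_*\cap B_{d/2})}\le C\varepsilon_j,\qquad\|v_j\|_{H^1}\le C\varepsilon_j^{-s}.$$

Choose $t_0>0$ with $48^{1+s}t_0/d\le1/2$. Apply (8) to $v_{j+1}-v_j$, with $b=-t_0e_3$, radii $t_0,3t_0,d/4$, and $\tau=j$. We get
$$\|v_{j+1}-v_j\|_{H^1(B(b,3t_0))}\le C2^{-j}.$$
The limit proves the claim with $d_1=2t_0$.

Apply the claim, after scaling, to $h=Hu$, and put $Eu=Ru-v$. This has the three stated properties. By (9), the first two determine $Eu$ uniquely, so $E$ is linear. ∎

Define $Wu=U(Eu)+(U(u)-U_0(u))$ on $B_{d_1}$. Wherever $u$ is defined, we have $Wu=U(u+Eu)-U_0(u)$ and $L(u+Eu)=0$. Hence $Wu\in H^1_{\rm loc}$, and
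$$\mathcal DWu=VWu+(V-V_0)U_0(u),\qquad Wu=0\text{ on }B_*,\tag{10}$$
$$\|Wu\|_{L^2(B_{d_1})}\le C\sup_K(|u|+|\nabla u|).\tag{11}$$

## 5. The transfer operator is almost local

**Proposition 6.** *For each $\varepsilon\in(0,1)$, the following holds for all sufficiently small $\ell>0$. Every $x\in\overline{B_\ell}$ has a neighbourhood $O$ such that*
$$\|Wu\|_{L^2(O)}\le C_{x,\ell,\varepsilon}\sup_{B(x,\varepsilon\ell)}|u|\tag{12}$$
*for all background solutions $u$ in $\mathbb R^3$.*

*Proof.* Put $k_p^2=\omega^2\rho_0/(\lambda_0+2\mu_0)$ and $k_s^2=\omega^2\rho_0/\mu_0$. Background solutions satisfy
$$u=-k_p^{-2}\nabla\operatorname{div}u+k_s^{-2}\operatorname{curl}\operatorname{curl}u.$$
So $u$ is a sum of four terms $\mathcal A\varphi$ with $(\Delta+k^2)\varphi=0$. Here either $\mathcal A\varphi=\nabla\varphi$ and $k=k_p$, or $\mathcal A\varphi=\operatorname{curl}(\varphi e_j)$ and $k=k_s$. Each potential $\varphi$ is a combination of first derivatives of $u$. Conversely, each $\mathcal A$ maps Helmholtz solutions to background solutions. Fix one pair $(\mathcal A,k)$.

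**Spherical waves.** For $m\in\mathbb Z$, let $Y$ run through a real orthonormal basis of spherical harmonics of degree $\max(m,-m-1)$. Put
$$\varphi_{b,m,Y}(x)=R_m(|x-b|)\,Y\Big(\frac{x-b}{|x-b|}\Big),\qquad R_m(r)=r^m\sum_{j\ge0}\frac{(-k^2r^2/2)^j}{j!\prod_{i=1}^j(2m+2i+1)}.$$
The $R_m$ are normalized spherical Bessel and Neumann functions. The factors in the product are odd integers, so $|r^{-m}R_m(r)-1|\le e^{k^2r^2/2}-1$. For bounded $|x-b|$, the derivatives of $\varphi_{b,m,Y}$ of order at most two are bounded by
$$C\langle m\rangle^3|x-b|^{m-2}.\tag{13}$$

Let $\Phi(x)=\cos(k|x|)/(4\pi|x|)$. The real part of the classical addition theorem [17, Chapter 2] reads
$$\Phi(x-y)=\sum_{m,Y}\frac{\varphi_{b,m,Y}(x)\,\varphi_{b,-m-1,Y}(y)}{|2m+1|}.\tag{14}$$
The sum is over $m\ge0$ if $|x-b|<|y-b|$, and over $m<0$ if $|x-b|>|y-b|$. It converges locally uniformly with all derivatives.

By (11), the kernel $\mathcal K(y)=W\mathcal A\Phi(\cdot-y)$ is an $L^2(B_{d_1})$-valued Helmholtz solution on $\mathbb R^3\setminus K$. In particular it is analytic. For $b\in B_*$ put $W_{b,m,Y}=W\mathcal A\varphi_{b,m,Y}$. Then
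$$\mathcal K(y)=\sum_{m,Y}\frac{W_{b,m,Y}\ \varphi_{b,-m-1,Y}(y)}{|2m+1|},\tag{15}$$
summed over $m\ge0$ for large $|y|$, and over $m<0$ for $y$ near $b$.

**Step 1: a uniform bound on a fixed annulus.** Let $A'=\{d_1/4<|x|<d_1/2\}$. We show that
$$\|W_{b,m,Y}\|_{L^2(A')}\le C_1^{\langle m\rangle}\tag{16}$$
for all $m,Y$ and all $b\in B_*$ near $0$, with $C_1$ independent of $b$. For $m\ge0$ this follows from (11) and (13).

Let $m<0$. First take $b=-te_3$ with $t$ small, and put $u=\mathcal A\varphi_{b,m,Y}$. The function $u+Eu$ is a solution of $L$ on $A=\{d_1/8<|x|<d_1\}$. Its norm on $A$ is at most $C^{|m|}t^{m-2}$. Its norm on $A\cap B_*$, where $Eu=0$, is at most $C^{|m|}$. By (9),
$$\|W_{b,m,Y}\|_{L^2(A')}\le C^{|m|}t^{(1-\theta)(m-2)},$$
with $C$ and $\theta$ independent of $t$. Thus the series (15) over $m<0$ converges in $L^2(A')$ for $|y-b|<t^{1-\theta}/C$.

Fix $t$ so small that this radius exceeds $3t$ and $kt<1/2$. Then $\mathcal K(y)|_{A'}$ extends from $B_*\cap B_{2t}$ to a Helmholtz solution on $B_{2t}$. Now take any $b\in B_*\cap B_{t/2}$, and integrate this extension against $Y$ over $\partial B(b,t)$. By (15),
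$$\|W_{b,m,Y}\|_{L^2(A')}\,|R_{-m-1}(t)|\le C|2m+1|.$$
This proves (16).

**Step 2: almost optimal radii of convergence.** Fix $M>1$ and $\delta\in(0,1)$. Choose $\eta\in(0,1)$ with $M(M^\eta-1)<\delta/2$. Suppose
$$|x|\le\ell,\qquad B(b,\ell)\subset B_*,\qquad\ell\le|x-b|<M\ell.$$
Let $\chi\in C_c^\infty(B_{d_1/2})$ equal $1$ on $B_{d_1/4}$. Apply (5) to $\chi W_{b,m,Y}$, which vanishes near $b$, with $\tau=m+\lceil\eta|m|\rceil$. The source in (10) is supported at distance at least $\ell$ from $b$. So (13) and (16) give, for small $\ell$,
$$\big\||\cdot-b|^{-\tau}\chi W_{b,m,Y}\big\|\le C\langle m\rangle^3\ell^{-\eta|m|-3}+C_2^{\langle m\rangle},$$
where $C_2$ is independent of $\ell$.

Take $\ell$ so small that $\ell^{-\eta}\ge C_2$. On a sufficiently small neighbourhood $O$ of $x$ we then have
$$\|W_{b,m,Y}\|_{L^2(O)}\le C_\ell\langle m\rangle^3M^{\eta|m|}\sup_O|\cdot-b|^m.$$
After shrinking $O$, the series (15) therefore converges in $L^2(O)$, locally uniformly in $y$:

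* for $|y-b|>|x-b|+\delta\ell$, when summed over $m\ge0$;
* for $|y-b|<|x-b|-\delta\ell$, when summed over $m<0$.

**Step 3: gluing five expansions.** Write $x=(x',x_3)$. Put $\varepsilon'=\varepsilon/10$, $c=(x',-2\ell)$, and $h=|x-c|\in[\ell,3\ell]$. Let $b_1,\dots,b_4$ be the points $c\pm M'\ell e_1$ and $c\pm M'\ell e_2$. The closed balls $\overline B(b_i,|x-b_i|)$ have intersection
$$\Big\{y:\ |y-c|^2+2M'\ell\max_{j=1,2}|y_j-x_j|\le h^2\Big\}.$$
Choose $M'$ large and then $\delta<\varepsilon'$ small, depending only on $\varepsilon$. The balls $P_i=\overline B(b_i,|x-b_i|+\delta\ell)$ then have intersection contained in the cylinder
$$Z=\{|y'-x'|\le\varepsilon'\ell,\ |y_3+2\ell|\le h+\varepsilon'\ell\}.$$
Also put $b_0=(x',-3\ell)$ and $P_0=B(b_0,|x-b_0|-\delta\ell)$. For small $\ell$, Step 2 applies to all five centres, with $M=M'+5$ and a common $O$.

The four series over $m\ge0$ converge outside the respective $P_i$ and agree for large $|y|$. The complement of two closed balls is connected, so they define one Helmholtz solution on $\mathbb R^3\setminus Z$. It equals $\mathcal K|_O$ on $B_*\setminus Z$. Indeed, $B_*\setminus P_i$ is connected, and a fixed path from $B_*$ to infinity in $\mathbb R^3\setminus K$ misses $P_i$ when $\ell$ is small, because $0\in K$.

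The series over $m<0$ about $b_0$ converges in $P_0$, and equals $\mathcal K|_O$ on the convex set $P_0\cap B_*$. The set $P_0\setminus Z$ is connected and meets $B_*$. Hence the two extensions agree there.

Every point of $Z$ with $y_3\le x_3-3\varepsilon'\ell$ lies in $P_0$. So $Z\setminus P_0\subset B(x,4\varepsilon'\ell)$. We have thus continued $\mathcal K|_O$ from a neighbourhood of infinity to the exterior of this small ball.

Finally, let $\varphi$ be an entire Helmholtz solution. Represent it by Green's formula with kernel $\Phi$ on a large sphere, and apply $W\mathcal A$, using (11). By Green's identity the sphere can then be moved:
$$(W\mathcal A\varphi)|_O=\int_{\partial B(x,\varepsilon\ell/2)}\big(\mathcal K|_O\,\partial_\nu\varphi-\varphi\,\partial_\nu\mathcal K|_O\big)\,dS.$$
Summing over the four potentials of $u$ and using interior estimates gives (12). ∎

A background solution in $B_{\ell/2}$ is a locally uniform limit of entire ones: truncate the spherical expansions of its potentials. So for $\varepsilon\le1/8$, the restriction of $W$ to entire solutions extends by continuity to background solutions in $B_{\ell/2}$, with values in $L^2(B_{\ell/4})$. Properties (10) and (12) persist there. By Caccioppoli's inequality, so does the representation
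$$Wu=U(v)-U_0(u)\quad\text{with }Lv=0.\tag{17}$$

## 6. Finite order on two families of waves

We will choose an absolute constant $\varepsilon\le1/8$ below. We then fix $\ell<\min(d_1/4,r_*/2)$ so small that Proposition 6 applies and $\ell\|V\|_\infty$ is below a suitable absolute constant. Put
$$y=e_3+x/\ell,\qquad r=\ell|y|,\qquad w=\frac{y_1+iy_2}{|y|+y_3},\qquad\zeta=\nabla_xw,\qquad X=\zeta\cdot\nabla_x .$$
The function $w$ is a stereographic coordinate on each sphere $r=\text{const}$. Hence
$$\zeta\cdot\zeta=0,\qquad Xr=0,\qquad\Delta w=0,\qquad X\zeta=0,\qquad X=|\zeta|^2\partial_{\bar w},$$
the last identity being in the coordinates $(r,w,\bar w)$. On $B_{\ell/2}$ we have $|\zeta|\asymp1/\ell$ and $|w|\le\tan(\pi/12)<1/3$.

Let $\kappa=10^{-3}$, and define
$$\mathcal C=\{x\notin B_*:|y|\le1+2\kappa\},\qquad\mathcal O=\{x\in B_{\ell/4}:|y|<1+\kappa\}.$$
The set $\mathcal O$ is a convex neighbourhood of $0$. Outside $B_*$ we have $|y+e_3|\ge2$, and therefore $|y-e_3|^2\le2(|y|^2-1)$. So $\mathcal C$ is a compact subset of $B_{\ell/10}$, on which $|y|\ge1$ and $|w|\le1/16$.

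If $h$ is harmonic and homogeneous of degree $-1$ in $y$, then $(\Delta+k^2)(e^{ikr}h)=0$. For $f$ holomorphic in the unit disc, this applies to $f(w)/r$ and to the components of $f(w)\zeta$. It follows that
$$u_f^P=\nabla\big(f(w)e^{ik_pr}/r\big),\qquad u_f^S=f(w)e^{ik_sr}\zeta$$
are background solutions in $B_{\ell/2}$, and that $\operatorname{div}u_f^S=0$. Let $u_f$ be either family, and put $W_f=Wu_f$.

**Lemma 7.** *There are $a_0,\dots,a_4\in H^1_{\rm loc}(\mathcal O)$, vanishing on $B_*$, such that $W_f=\sum_{j=0}^4f^{(j)}(w)\,a_j$ in $\mathcal O$ for all polynomials $f$.*

*Proof.* For $\beta\in\{\pm\frac14,\pm\frac i4\}$, put $t_\beta(w)=(w-\beta)/(1+\bar\beta w)$. Let $\nu$ be the unit vector with stereographic coordinate $\beta$, and let $\vartheta$ be the angle between $y$ and $\nu$. Then $|t_\beta(w)|=\tan(\vartheta/2)$. On $\mathcal C$ this number lies in $[1/6,1/3]$.

For $s\in[1,1+\kappa]$, let $\sigma_s=|y-s\nu|/|y+s\nu|$. Then
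$$\sigma_s^2=\frac{\gamma-\cos\vartheta}{\gamma+\cos\vartheta},\qquad\gamma=1+\frac{(|y|-s)^2}{2s|y|}.$$
So on $\mathcal C$, with positive absolute constants,
$$1+c(|y|-s)^2\le\frac{\sigma_s}{|t_\beta(w)|}\le1+C(|y|-s)^2.\tag{18}$$

Let $\mathcal C'=\mathcal C\cap\{|y|\ge1+3\kappa/2\}$. By (18) we can choose absolute constants $\varepsilon,c'>0$ such that
$$\sup_{B(x,\varepsilon\ell)}|t_\beta(w)|\le(1-c')\sigma_s(x)\qquad(x\in\mathcal C',\ 1\le s\le1+\kappa).$$
This is our choice of $\varepsilon$. Take $f=t_\beta^n$. Estimate (12) and a finite cover of $\mathcal C'$ give $\|\sigma_s^{-n}W_f\|_{L^2(\mathcal C')}\le C\langle n\rangle$, uniformly in $s$ and $n$.

Let $\chi=\chi(|y|)$ equal $1$ for $|y|\le1+3\kappa/2$ and $0$ for $|y|\ge1+2\kappa$. Then $\chi W_f$ is supported in $\mathcal C$. For functions supported there, (6) gives
$$\|\sigma_s^{-n}\Psi\|\le C\ell\|\sigma_s^{-n}\mathcal D\Psi\|$$
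with an absolute constant, so the term containing $V$ in (10) can be absorbed. By (18), the source in (10) is at most $C\langle n\rangle^2\sigma_s^n$ on $\mathcal C$. Therefore
$$\|\sigma_s^{-n}W_{t_\beta^n}\|_{L^2(\mathcal O\cap\mathcal C)}\le C\langle n\rangle^2.$$
On the layer $\big||y|-s\big|\le1/\langle n\rangle$, (18) gives $\sigma_s^n\le C|t_\beta(w)|^n$. Summing over $\langle n\rangle$ layers,
$$\|t_\beta(w)^{-n}W_{t_\beta^n}\|_{L^2(\mathcal O\cap\mathcal C)}\le C\langle n\rangle^3.$$

By (12) we also have $\|W_f\|_{L^2(\mathcal O)}\le C\sup_{|w|\le1/3}|f|$. Taking weighted sums of the squares of these estimates, we find that for almost every $x\in\mathcal O\cap\mathcal C$, with $w_0=w(x)$,
$$|W_{w^n}(x)|\le C_x2^{-n},\qquad|W_{t_\beta^n}(x)|\le C_x\langle n\rangle^4|t_\beta(w_0)|^n\quad\text{for all }n,\beta.\tag{19}$$
The first bound defines a continuous functional $T_x(\sum f_nw^n)=\sum f_nW_{w^n}(x)$ on holomorphic functions in the unit disc. For each $f$, $T_xf=W_f(x)$ almost everywhere. Fix $x$ such that (19) holds and this identity holds for all $f=t_\beta^n$.

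Consider $\widehat T(z)=T_x\big((z-\cdot)^{-1}\big)$. For large $|z|$,
$$\frac1{z-w}=\frac{1-\bar\beta t_\beta(w)}{z-\beta}\sum_{n\ge0}\Big(\frac{t_\beta(w)}{t_\beta(z)}\Big)^n,$$
uniformly for $|w|<1$. By (19), $\widehat T$ continues holomorphically to the complement of the closed disc $\Delta_\beta=\{z:|t_\beta(z)|\le|t_\beta(w_0)|\}$. For bounded $z$ it satisfies
$$|\widehat T(z)|\le C_x\operatorname{dist}(z,\Delta_\beta)^{-5}.$$
The four continuations agree on their overlaps, which are connected and unbounded.

Each disc has $w_0$ on its boundary, with inner normal in the direction $(\beta-w_0)(1+\bar\beta w_0)$. This direction is within $0.3$ radians of that of $\beta$. Hence
$$\max_\beta\operatorname{dist}(z,\Delta_\beta)\ge\cos(\pi/4+0.3)\,|z-w_0|.$$
So $\widehat T$ is holomorphic off $w_0$, vanishes at infinity, and has a pole of order at most five at $w_0$. That is, $T_xf=\sum_{j\le4}f^{(j)}(w_0)a_j(x)$.

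Finally, $j!\,a_j=\sum_{i\le j}\binom ji(-w)^{j-i}W_{w^i}$. This formula defines $a_j$ on all of $\mathcal O$ and gives the remaining assertions. ∎

**Lemma 8.** *If $\Psi\in H^1_{\rm loc}(\mathcal O)$ vanishes on $B_*$ and $|X\Psi|\le\|V\|_\infty|\zeta||\Psi|$, then $\Psi=0$.*

*Proof.* On almost every sphere $r=\text{const}$, $\Psi$ is an $H^1$ function of $w$ supported in $|w|\le1/16$. For such functions $\|\nabla\Psi\|=2\|\partial_{\bar w}\Psi\|$ in the $w$-plane. Poincaré's inequality gives
$$\|\Psi\|\le C\|\partial_{\bar w}\Psi\|\le C\ell\|V\|_\infty\|\Psi\|$$
with absolute constants. So $\Psi=0$ by the choice of $\ell$. ∎

**Lemma 9.** *Suppose $(V-V_0)U_0(u_f)=f(w)(V-V_0)U_0(u_1)$ in $\mathcal O$ for all polynomials $f$. Then $W_f=f(w)W_1$ in $\mathcal O$.*

*Proof.* Suppose $N\ge1$ and $a_j=0$ for $j>N$. Insert Lemma 7 in (10). The derivatives of a polynomial at a point are arbitrary, so we may compare the coefficients of $f^{(N+1)}$ and of $f^{(N)}$:
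$$\zeta a_N=0,\qquad\zeta a_{N-1}+\mathcal Da_N=Va_N.$$
As quaternions, $\zeta^2=0$ and $\mathcal D\zeta=0$. Hence
$$0=\mathcal D(\zeta a_N)=-\zeta\mathcal Da_N-2Xa_N=-\zeta Va_N-2Xa_N.$$
Lemma 8 gives $a_N=0$. Descending induction on $N$ completes the proof. ∎

## 7. Proof of Theorem 2(a)

**Shear waves determine $\mu$ and $\rho$.** Since $\zeta\cdot\zeta=0$ and $\zeta\times\zeta=0$, we have $U_0(u_f^S)=f(w)U_0(u_1^S)$. By Lemma 9 and (17), there is $v$ such that $v$ and $wv$ are both solutions of $L$ in $\mathcal O$, and
$$U(wv)=wU(v),\qquad v=u_1^S\text{ on }B_*.$$
Comparing the $q$-components gives $\zeta\times v=0$. Thus $v=\psi\zeta$ for a scalar $\psi\in H^1_{\rm loc}$, and $\psi=e^{ik_sr}$ on $B_*$. The components of $U(v)$ are
$$p=(\lambda+2\mu)X\psi+2\psi X\mu,\qquad q=\mu\nabla\psi\times\zeta.$$

Both $U(v)$ and $wU(v)$ solve $\mathcal DU=VU$, so $\zeta(p-q)=0$. The vector part of this identity is $p\zeta=\zeta\times q=-\mu(X\psi)\zeta$. Therefore
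$$p=-\mu X\psi,\qquad(\lambda+\mu)X\psi+2X(\mu\psi)=0.\tag{20}$$

Next, $\zeta\cdot\operatorname{curl}q=\operatorname{div}(q\times\zeta)=-Xp$. Take the dot product of (7) with $\zeta$. The density term drops out, and we get
$$Xp=\psi\,\zeta\cdot(\nabla^2\mu)\zeta+X\psi\,X\mu=X(\psi X\mu).$$
So the function $\psi X\mu-p=X(\mu\psi)$ is annihilated by $X$. It lies in $H^1_{\rm loc}$, because $p,\psi\in H^1_{\rm loc}$ and $\mu\in C^{1,1}$. It vanishes on $B_*$. By Lemma 8, $X(\mu\psi)=0$.

Since $\lambda+\mu>0$, (20) now gives $X\psi=0$. Lemma 8 applied to $\psi-e^{ik_sr}$ gives $\psi=e^{ik_sr}$. Hence $X\mu=0$, and Lemma 8 gives $\mu=\mu_0$ in $\mathcal O$.

Now $v=u_1^S$ is divergence free and nowhere zero, and
$$0=(L-L_0)v=\omega^2(\rho-\rho_0)v.$$
So $\rho=\rho_0$ in $\mathcal O$.

**Pressure waves determine $\lambda$.** In $\mathcal O$, the matrix $V-V_0$ now acts only on the $p$-component. The $p$-component of $U_0(u_f^P)$ is $-\omega^2\rho_0f(w)e^{ik_pr}/r$. So Lemma 9 applies to this family as well.

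Write $W_1=(\tilde u,\tilde p-\tilde q)$, where $\tilde q=\mu_0\operatorname{curl}\tilde u$. By (7),
$$\nabla\big(f(w)\tilde p\big)-\operatorname{curl}\big(f(w)\tilde q\big)=-\omega^2\rho_0f(w)\tilde u.$$
Taking the curl with $f=1$ gives $(\Delta+k_s^2)\tilde q=0$. Since $\tilde q=0$ on $B_*$, it vanishes in $\mathcal O$. Comparing $f=1$ with $f=w$ gives $\tilde p\,\zeta=0$. Thus $\tilde p=0$, and then $\tilde u=0$. By (17),
$$0=\tilde p=(\lambda-\lambda_0)\operatorname{div}u_1^P.$$
The divergence is nowhere zero, so $\lambda=\lambda_0$ in $\mathcal O$.

All three coefficients equal the background near $0$. This contradicts $0\in\Sigma$. ∎

## 8. Proof of Theorem 2(b) and (c)

We no longer assume (a). Put $\tilde\mu=\mu-\mu_0$ and $\tilde\rho=\rho-\rho_0$. Let $B_\varrho\subset\Omega\setminus F$ be a small ball on which the sign conditions of (b) or (c) hold. For a real, divergence-free background solution $u$ near $K$, put $v=Ru$ and
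$$I_\mu=\int_{B_\varrho}|\tilde\mu||\hat\nabla u|^2,\qquad I_\rho=\int_{B_\varrho}|\tilde\rho||u|^2,\qquad J=\|u\|^2_{K\setminus B_\varrho}.$$

The field $v\in L^2(\Omega)^3$ is the image of $(\tilde\mu\hat\nabla u,\tilde\rho u)\in L^2$ under a fixed compact operator. The norm of that operator on data supported in $B_\varrho$ tends to zero with $\varrho$. Hence, uniformly in $u$,
$$\|v\|^2\le o(1)(I_\mu+I_\rho)+CJ\qquad(\varrho\to0).\tag{21}$$

The definition of $R$ gives
$$Q(u,u)=\tilde{\mathfrak a}(u,u)-\mathfrak a(v,v)=\tilde{\mathfrak a}(u+v,u+v)+\mathfrak a_0(v,v).$$
The first expression yields
$$Q(u,u)\le\int2\tilde\mu|\hat\nabla u|^2-\omega^2\int\tilde\rho|u|^2+C\|v\|^2.\tag{22}$$
Let $P$ be the trace-free part of $\hat\nabla v$. The elastic part of the integrand in the second expression is
$$2\tilde\mu|\hat\nabla u+P|^2+2\mu_0|P|^2+(\lambda+\tfrac23\mu)(\operatorname{div}v)^2\ \ge\ \frac{2\mu_0\tilde\mu}{\mu}|\hat\nabla u|^2.$$
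Using Young's inequality in the density terms, we obtain
$$Q(u,u)\ge\int\frac{2\mu_0\tilde\mu}\mu|\hat\nabla u|^2-\omega^2\int\big(\tilde\rho+\tfrac12|\tilde\rho|\big)|u|^2-C\|v\|^2.\tag{23}$$

By (4), $|Q(u,u)|\le CJ$. Use (22) if $\tilde\mu\le0$ on $B_\varrho$, and (23) if $\tilde\mu\ge0$. Fix $\varrho$ small enough to absorb the $o(1)$ term from (21). We get
$$I_\mu\le C(I_\rho+J)\quad\text{in case (b)},\qquad I_\mu\le CJ\quad\text{in case (c)}.\tag{24}$$

Take $k=k_s$ in the definitions of $\Phi$ and $\varphi_{b,m,Y}$, and put $u_{y,j}=\operatorname{curl}(\Phi(\cdot-y)e_j)$. For small $r=|x-y|$, direct computation gives
$$|u_{y,j}(x)|\le Cr^{-2},\qquad\sum_{j=1}^3|\hat\nabla u_{y,j}(x)|^2=r^2\big|(\Phi'(r)/r)'\big|^2\asymp r^{-6}.\tag{25}$$

**Case (b).** Use $u_{y,j}$ with $y=-\ell e_3$ and $\ell\to0$. Since $\operatorname{dist}(y,K)=\ell$, we have $I_\rho\le C/\ell$ and $J\le C$. Summing (24) over $j$ gives
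$$\ell^{-6}\int_{B_\ell}|\tilde\mu|\le C/\ell.$$
This contradicts (b).

**Case (c).** Fix $b\in B_*\cap B_{\varrho/8}$, and take $u=\operatorname{curl}(\varphi_{b,m,Y}e_j)$ with $m<0$. By (13) and (24),
$$I_\mu\le C\langle m\rangle^6(7\varrho/8)^{2m}.$$
Multiply by $(\varrho/2)^{-2m}$ and sum over $m,Y,j$. For almost every $x\in B_\varrho$ with $\tilde\mu(x)\ne0$, it follows that $|\hat\nabla u(x)|\le C_x(\varrho/2)^m$ for all these $u$.

For such $x$, the series for $\hat\nabla u_{y,j}(x)$ obtained from (14), summed over $m<0$, converges locally uniformly for $|y-b|<\varrho/2$. It represents $\hat\nabla u_{y,j}(x)$ when $|y-b|<|x-b|$. By (25), for some $j$ this is unbounded as $y\to x$. Therefore $|x-b|\ge\varrho/2$.

Thus $\mu=\mu_0$ almost everywhere in $B_{\varrho/4}$. Then (a) holds, which was shown to be impossible. This completes the proofs of Theorems 2 and 1. ∎
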